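# Tensor triangular Chow groups of singular varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Klein proved that the tensor triangular cycle groups and Chow groups of $\mathrm{D^{perf}}(X)$ are the classical ones when $X$ is a non-singular variety. We determine the singular varieties for which this remains true. Over a perfect field, and with the characteristic inverted if it is positive, we give local conditions that are necessary and sufficient for agreement after every field extension. A second criterion treats the Chow groups alone, étale locally. For a complex local complete intersection of positive dimension, we show that agreement holds if and only if the variety is smooth, or has even dimension and ADE singularities.

## 1 Introduction

Balmer [Bal13] attaches cycle groups $\mathrm Z^\Delta_p$ and Chow groups $\mathrm{CH}^\Delta_p$ to a tensor triangulated category with a dimension function. For the perfect complexes on a separated scheme $X$ of finite type over a field $k$, counting lengths of cohomology gives maps
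$$\rho:\mathrm Z^\Delta_p(\mathrm{D^{perf}}(X))\to \mathrm Z_p(X),\qquad \rho:\mathrm{CH}^\Delta_p(\mathrm{D^{perf}}(X))\to \mathrm{CH}_p(X).$$
We say that $X$ *satisfies agreement* if all of them are bijective. The main theorem of [Kle13], Theorem 3.2.6, says that non-singular schemes satisfy agreement.

Which singularities can be allowed? In [Kle15], Klein recovers the Chow groups of a singular variety from a different category, the homotopy category of injectives. This leaves the question open for $\mathrm{D^{perf}}(X)$. The closest results we know concern the length map at an isolated singular point. It is bijective for quotient singularities over $\mathbb C$, by work of Srinivas [Sri87] and Levine [Lev86] for surfaces and of Pavic and Shinder [PS21] in general. It is not injective for the three-dimensional node, by Dutta, Hochster and McLaughlin [DHM85].

We answer the question without any restriction on the singularities. Let $k$ be perfect, and take coefficients in a ring $\Lambda\subset\mathbb Q$ in which $\operatorname{char}k$ is invertible if it is positive. Thus $\Lambda=\mathbb Z$ is allowed in characteristic zero. There are two obstructions. The first is the failure of the following condition.

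> **(L)** For every field extension $F/k$ and every local ring $R$ of a scheme étale over $X_F$, the $\Lambda$-module $\mathrm G_0(R)\otimes\Lambda$ is generated by $[R]$.

The second occurs only in characteristic zero. It is carried by coherent sheaves $\mathcal T_n$ on the singular locus, which compare derived Kähler forms with Du Bois forms (Definition 2.2.2). In positive characteristic we put $\mathcal T_n=0$.

**Theorem (5.1.1 and 5.2.3).** *Let $X$ be separated and of finite type over $k$, and take coefficients in $\Lambda$.*

1. *The scheme $X_F$ satisfies agreement for every $F/k$ if and only if (L) holds and $\dim\operatorname{supp}\mathcal T_n<n$ for all $n$.*
2. *The map $\rho$ is bijective on the Chow groups of every affine scheme étale over some $X_F$ if and only if (L) holds, $\mathcal T_0=0$ and $\dim\operatorname{supp}\mathcal T_n\le n$ for all $n$.*

With rational coefficients, no field extensions are needed in the first statement once $k$ is large.

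**Theorem (5.3.2).** *Let $k$ be algebraically closed of infinite transcendence degree over its prime field, for example $k=\mathbb C$. Then $X$ satisfies agreement with rational coefficients if and only if $\mathrm{CH}_*(\mathcal O^h_{X,x})\otimes\mathbb Q$ is one-dimensional for every closed point $x$ and $\dim\operatorname{supp}\mathcal T_n<n$ for all $n$.*

For instance, all quotient singularities are then allowed in positive characteristic, whereas over $\mathbb C$ only the isolated ones are (Proposition 6.1.1). For complete intersections we obtain an explicit list, valid with integer coefficients.

**Theorem (6.2.1).** *A complex local complete intersection of pure dimension $d\ge1$ satisfies agreement, with integer or equivalently with rational coefficients, if and only if it is smooth, or $d$ is even and all its singularities are of type ADE.*

The proof of the general criteria rests on the cone of the Cartan map from homotopy K-theory to G-theory. This cone is a motive which is self-dual up to an odd shift. A weight argument then shows that it vanishes as soon as its degree zero groups do.

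Our results have two limits. We do not treat torsion at the characteristic. We also give no criterion for the Chow groups of one fixed $X$ to agree when its cycle groups do not.

## 2 Definitions and conventions

### 2.1 Tensor triangular cycles on a scheme

**2.1.1 Convention.** Throughout, $X$ is a separated scheme of finite type over a field $k$, and $\Lambda$ is a subring of $\mathbb Q$. All cycle groups, Chow groups and K-theory spectra are tensored with $\Lambda$, which we omit from the notation. The dimension function is $\dim x=\dim\overline{\{x\}}$, and $\dim\emptyset=-\infty$. For equidimensional $X$, using $-\operatorname{codim}$ instead only shifts the indices. We abbreviate $\mathrm{CH}^\Delta_p(\mathrm{D^{perf}}(X))$ to $\mathrm{CH}^\Delta_p(X)$, and similarly for cycles.

We write $\mathrm K$ for non-connective K-theory [TT90], $\mathrm{KH}$ for homotopy K-theory and $\mathrm G$ for the K-theory of coherent sheaves. Put
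$$\mathrm{NK}(Y)=\operatorname{cofib}\big(\mathrm K(Y)\to \mathrm K(Y\times\mathbb A^1)\big),\qquad \Phi(Y)=\operatorname{fib}\big(\mathrm K(Y)\to\mathrm{KH}(Y)\big).$$
For any of these theories $E$, let $E(X\text{ on }x)$ be its value on $\operatorname{Spec}\mathcal O_{X,x}$ with supports in the closed point. Filtering by dimension of support gives a finite filtration of $E(X)$ with graded pieces $\bigoplus_{\dim x=p}E(X\text{ on }x)$. The same holds for localizations of $X$. We denote the connecting maps between consecutive pieces by $\partial$, so that $\partial^2=0$.

Let $\mathcal K_{(p)}\subset\mathrm{D^{perf}}(X)$ consist of the complexes with support of dimension at most $p$. By definition, $\mathrm Z^\Delta_p(X)$ is $\mathrm K_0$ of the idempotent completion of $\mathcal K_{(p)}/\mathcal K_{(p-1)}$. The group $\mathrm{CH}^\Delta_p(X)$ is its quotient by the image of $\ker(\mathrm K_0(\mathcal K_{(p)})\to\mathrm K_0(\mathcal K_{(p+1)}))$. By [Bal07, Theorem 3.24] and the localization sequence,
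$$\mathrm Z^\Delta_p(X)=\bigoplus_{\dim x=p}\mathrm K_0(X\text{ on }x),\qquad \mathrm{CH}^\Delta_p(X)=\operatorname{coker}\Big(\bigoplus_{\dim y=p+1}\mathrm K_1(X\text{ on }y)\xrightarrow{\ \partial\ }\mathrm Z^\Delta_p(X)\Big).\tag{1}$$

Dévissage gives $\mathrm G(X\text{ on }x)=\mathrm K(k(x))$, and the formulas (1) with $\mathrm G$ in place of $\mathrm K$ give $\mathrm Z_p(X)$ and $\mathrm{CH}_p(X)$ [Qui73, §7]. The Cartan map $\mathrm K\to\mathrm G$ induces $\rho$. Its components are
$$\chi_x:\mathrm K_0(X\text{ on }x)\to\Lambda,\qquad [a]\mapsto\sum_i(-1)^i\operatorname{length}\mathrm H^i(a).$$

Klein also considers the quotient $\mathrm{ch}^\Delta_p$ of $\mathrm Z^\Delta_p$ by the divisors of automorphisms in $\mathcal K_{(p+1)}/\mathcal K_{(p)}$ [Kle13, §5]. The divisor of a fraction $\varphi=\alpha\beta^{-1}$ is $[\operatorname{cone}\alpha]-[\operatorname{cone}\beta]$. Up to sign, this is $\partial$ of the class of $\varphi$ in $\mathrm K_1$.

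**2.1.2 Proposition.** *If $\chi_y$ is surjective for all points $y$ of dimension $p$ or $p+1$, then*
$$\bigoplus_{\dim x=p}\ker\chi_x\to\mathrm{CH}^\Delta_p(X)\xrightarrow{\ \rho\ }\mathrm{CH}_p(X)\to0$$
*is exact, and likewise for $\mathrm{ch}^\Delta_p$. In particular, $X$ satisfies agreement if and only if every $\chi_x$ is bijective, and then $\mathrm{ch}^\Delta_p(X)=\mathrm{CH}^\Delta_p(X)$.*

*Proof.* Let $\dim y=p+1$ and $f\in k(y)^\times$. It suffices to lift $\operatorname{div}(f)$, up to a unit of $\Lambda$, to the divisor of an automorphism. Choose a perfect complex $a$ over $\mathcal O_{X,y}$, supported at $y$, such that $m=\chi_y[a]$ is a unit of $\Lambda$. Choose a unit $\tilde f\in\mathcal O_{X,y}$ lifting $f$.

The object $a\oplus\Sigma a$ has class zero, so it lies in the dense subcategory $\mathcal K_{(p+1)}/\mathcal K_{(p)}$ of the idempotent completion [Tho97]. Its automorphism $\tilde f\oplus\mathrm{id}$ has class $\{\tilde f\}\cdot[a]$, which maps to $f^m\in\mathrm K_1(k(y))$. Hence its divisor maps to $\pm m\operatorname{div}(f)$. ∎

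Since $\chi_x$ is bijective at regular points, this recovers Klein's theorem. It also removes the ample line bundle from [Kle13, Theorem 5.2.1].

**2.1.3 Remark.** Whether $\mathrm{ch}^\Delta_p=\mathrm{CH}^\Delta_p$ for all rigid categories with noetherian spectrum is left open in [Kle13, §5.1]. The answer is no. Take perfect dg modules over $A=\mathbb Q[u]$, with $u$ of degree $2$. The spectrum has two points, and $\mathrm Z^\Delta_0=\mathbb Z$ is generated by $A/u$. As $[A/u]=[A]-[\Sigma^{-2}A]=0$ in $\mathrm K_0(A)$, we have $\mathrm{CH}^\Delta_0=0$.

After inverting $u$, each object is isomorphic to some $A^r\oplus\Sigma A^s$, and every automorphism of the latter is already defined over $A$. Divisors are invariant under conjugation, since $[\operatorname{cone}\alpha]-[\operatorname{cone}\beta]$ is additive under composition of isomorphisms. So all divisors vanish and $\mathrm{ch}^\Delta_0=\mathbb Z$.

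### 2.2 The differential conditions

**2.2.1 Convention.** From now on $k$ is perfect, and $\operatorname{char}k$ is invertible in $\Lambda$ if it is positive. The letter $F$ denotes an arbitrary field extension of $k$.

**2.2.2 Definition.** If $\operatorname{char}k=0$, let $\mathbb L^j_X$ be the $j$-th derived exterior power of the cotangent complex of $X/k$. Let $\underline\Omega^j_X$ be the $j$-th Du Bois complex, which computes the cdh cohomology of $\Omega^j_{-/k}$. Put
$$C^j=\operatorname{cone}(\mathbb L^j_X\to\underline\Omega^j_X),\qquad \mathcal C=\bigoplus_{j\ge0}C^j[j],\qquad \mathcal T_n=\mathcal H^{-n}(\mathcal C)=\bigoplus_j\mathcal H^{j-n}(C^j).$$
If $\operatorname{char}k>0$, put $\mathcal T_n=0$. In both cases let
$$e=\inf_n\,(n-\dim\operatorname{supp}\mathcal T_n)\in\mathbb Z\cup\{\infty\}.$$
We say that $X$ satisfies **(D₁)** if $e\ge1$, and **(D₀)** if $e\ge0$ and $\mathcal T_0=0$.

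The sheaves $\mathcal T_n$ are coherent, are supported on the singular locus, and vanish for $n\ll0$. Their formation commutes with étale maps and field extensions. Condition (D₁) implies (D₀), and the two are equivalent for isolated singularities.

## 3 Negative K-groups and nil groups

### 3.1 Adjoining a variable

The next lemma turns negative K-theory and nil groups into cycles in the kernel of $\rho$. The injectivity argument is that of Colliot-Thélène, Hoobler and Kahn [CHK97].

**3.1.1 Lemma.** *Let $Y$ be of finite type over a field $L$, let $y\in Y$, and let $y'$ be the generic point of $\overline{\{y\}}_{L(t)}$. There are injections*
$$\beta:\mathrm K_{n-1}(Y)\oplus\mathrm{NK}_n(Y)\to\mathrm K_n(Y_{L(t)}),$$
$$\beta:\mathrm K_{n-1}(Y\text{ on }y)\oplus\mathrm{NK}_n(Y\text{ on }y)\to\mathrm K_n(Y_{L(t)}\text{ on }y').$$
*They commute with $\partial$ up to sign and, for closed $y$, with forgetting supports. For $n=0$ the second has image in $\ker\chi_{y'}$.*

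*Proof.* By the fundamental theorem [TT90, Theorem 6.6], the sources are natural summands of $\mathrm K_n$ of the product with $\mathbb G_m$. We define $\beta$ by restricting to the generic point, which gives the compatibilities. The last assertion follows from $\mathrm G_{-1}=\mathrm{NG}_0=0$.

For injectivity, in the first case put $E(V)=\mathrm K(Y\times V)$ for open $V\subset\mathbb P^1_L$. In the second case, for open $V\subset\mathbb P^1_{k(y)}$, choose an open subset of $\mathbb P^1_{\mathcal O_{Y,y}}$ with closed fibre $V$, and let $E(V)$ be its K-theory with supports in $V$.

A class in $E_n(\mathbb G_m)$ that vanishes generically is supported on a finite set $W\subset\mathbb G_m$. By excision it extends to a class on $\mathbb P^1$ supported on $W$. The extension vanishes along the section at infinity, so by the projective bundle formula it is a multiple of $1-[\mathcal O(-1)]$. It therefore vanishes on $\mathbb G_m$. ∎

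### 3.2 Comparison with homotopy K-theory

We need a version with supports of the description of K-regularity in [CHW08] and [CHWW10]; see also [She25].

**3.2.1 Proposition.**

1. *Let $A$ be a local ring of $X$ or the ring of an affine open subset, and let $m\in\mathbb Z$. If one of the families $\mathcal T_n(A)$, $\mathrm{NK}_n(A)$, $\Phi_n(A)$ vanishes for all $n\le m$, then so do the other two.*
2. *We have $\mathrm{NK}_n(X\text{ on }y)=\Phi_n(X\text{ on }y)=0$ for $n<e+\dim y$.*
3. *If $e<\infty$, the set $S=\{y:\mathrm{NK}_{e+\dim y}(X\text{ on }y)\ne0\}$ is closed and non-empty.*

*Proof.* In positive characteristic $\mathrm{NK}$ and $\Phi$ vanish with our coefficients [TT90, Theorem 9.6]. Let $\operatorname{char}k=0$, and define $\mathcal C_{\mathbb Q}$ like $\mathcal C$, using forms over $\mathbb Q$. It is the cofibre of the map from Hochschild homology over $\mathbb Q$ to its cdh sheafification. By [CHW08, Theorem 1.6], $\Phi$ is the corresponding cofibre for cyclic homology. The SBI sequence and [CHWW10, §§3–4] thus give a natural triangle and a natural equivalence
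$$\mathcal C_{\mathbb Q}\to\Phi\to\Sigma^2\Phi,\qquad \mathrm{NK}\simeq\mathcal C_{\mathbb Q}\otimes_{\mathbb Q}t\mathbb Q[t].$$
Moreover, $\mathcal C_{\mathbb Q}$ has a filtration, finite on each summand, with graded pieces $\Omega^a_{k/\mathbb Q}\otimes_k\mathcal C[a]$ for $a\ge0$. All these objects have homotopy groups bounded below. So, with or without supports, the lowest non-zero homotopy groups of $\mathcal C$, $\mathrm{NK}$ and $\Phi$ occur in the same degree. This proves (1) and reduces (2) and (3) to statements about $\mathcal C$.

Let $\omega^\bullet$ be the normalized dualizing complex and $B=\mathrm R\mathcal Hom(\mathcal C,\omega^\bullet)$. Let $e'$ be the lowest degree in which $B$ has cohomology. By local duality, $\mathrm H^{-n}_y(\mathcal C)$ is the Matlis dual of $\mathcal H^{n-\dim y}(B)_y$. This gives (2) and (3) with $e'$ in place of $e$, where $S=\operatorname{supp}\mathcal H^{e'}(B)$.

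It remains to show $e=e'$. For a closed point $x$, Grothendieck's vanishing theorem gives $\mathrm H^a_x(\mathcal T_{n+a})=0$ whenever $n<e$. Hence $e'\ge e$. By biduality, $\mathcal T_n$ is an iterated extension of subquotients of the sheaves $\mathcal Ext^{i-n}(\mathcal H^i(B),\omega^\bullet)$ with $i\ge e'$. These have support of dimension at most $n-i$, so $e\ge e'$. ∎

In particular, (D₀) implies $\mathrm K_n(R)=\mathrm{KH}_n(R)$ for $n\le0$ whenever $R$ is a local ring of an étale $X_F$-scheme. Passing to the colimit, the same holds for its henselization and its strict henselization.

## 4 The Cartan map

### 4.1 A self-dual motive

For a noetherian $k$-scheme $T$ of finite dimension, let $\mathcal D(T)$ be the category of modules over the motivic spectrum $\mathrm{KGL}_T\otimes\Lambda$. For $N\in\mathcal D(T)$ and a $T$-scheme $U$, write $N_n(U)=\operatorname{Hom}_{\mathcal D(U)}(\mathbb I[n],N_U)$. We use the following facts.

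* **(M1)** The categories $\mathcal D(T)$ have the six operations and satisfy localization, continuity and purity for smooth pairs. All Thom twists are trivial, and the unit $\mathbb I$ represents $\mathrm{KH}$ ([Cis13], [CD19, §13]).
* **(M2)** A purely inseparable field extension induces an equivalence of these categories [EK20].
* **(M3)** For separated schemes of finite type over a perfect field, the six operations preserve compact objects. If $f$ is the structure map of $X$, then $\mathrm D_X=\underline{\operatorname{Hom}}(-,f^!\mathbb I)$ is a duality on compact objects. Over the field itself, the compact objects form the thick subcategory generated by the motives $M(Y)$ of smooth projective varieties [BD17, §2.4].

The motives $M(Y)$ in (M3) are self-dual, as Thom twists are trivial. By (M2), compact objects over any field are dualizable.

On smooth $X$-schemes, $\mathrm G$ is a $\mathrm K$-module with Nisnevich descent, homotopy invariance and the projective bundle formula. It thus defines an object $\mathcal G_X\in\mathcal D(X)$; see [Hoy20, §§3–4]. The class $[\mathcal O_X]$ gives a morphism $\theta:\mathbb I\to\mathcal G_X$, which represents the factorization of the Cartan map through $\mathrm{KH}$. Put
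$$P=\operatorname{cone}(\theta).$$
For $U$ smooth over $X$ we obtain an exact sequence, also with supports,
$$\mathrm{KH}_n(U)\to\mathrm G_n(U)\to P_n(U)\to\mathrm{KH}_{n-1}(U).\tag{2}$$
By continuity it extends to étale $X_F$-schemes and to their localizations and henselizations. Here we use that finitely generated extensions of $k$ are function fields of smooth varieties.

**4.1.1 Lemma.** *If $X$ is affine, then $P$ is compact and $\mathrm D_XP\simeq P[-1]$.*

*Proof.* We first recall why $\mathcal G_X\simeq f^!\mathbb I$, a result of Jin [Jin18]. Choose a closed immersion $i:X\to\mathbb A^n$, with open complement $j$. Quillen's localization sequence is $\mathrm K$-linear, and $\mathcal G=\mathbb I$ on regular schemes. So there is a triangle $i_*\mathcal G_X\to\mathbb I\to j_*\mathbb I$, whence $\mathcal G_X\simeq i^!\mathbb I\simeq f^!\mathbb I$.

Thus $P$ is compact. Biduality says that the identity of $\mathcal G_X$ gives an isomorphism $\mathbb I\to\mathrm D_X\mathcal G_X$. Its composite with $\mathrm D_X\theta$ is $\theta$. Hence $\mathrm D_XP\simeq\operatorname{fib}(\theta)=P[-1]$. ∎

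### 4.2 Detecting the cone in degree zero

Bounding the weights of a motive by its groups over function fields is a method of Bondarko and Sosnilo [BS22]. Combined with self-duality, it gives our main tool.

**4.2.1 Proposition.** *Suppose that $P\ne0$. After replacing $X$ by a suitable affine open subset, the following hold.*

1. *We have $P=i_*Q$, where $i:Z\to X$ is a smooth irreducible closed subscheme and $Q$ is dualizable.*
2. *There is a finitely generated separable extension $L$ of $k(Z)$ with $Q_0(L)\ne0$.*

*Proof.* Let $Z$ be the reduced complement of the largest open set on which $P$ vanishes. Shrinking around a generic point $\eta$ of $Z$, we may assume that $X$ is affine and that $Z$ is smooth and irreducible. By localization $P=i_*Q$ with $Q=i^*P$ compact. Its generic fibre $N$ is dualizable. By continuity $N\neq0$, and $Q$ is dualizable after shrinking further. The dualizing object of $Z$ is $\mathbb I$, so Lemma 4.1.1 gives
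$$N\simeq N^\vee[1].\tag{3}$$

Suppose that the second assertion fails. By (M2) and continuity, $N_0(L)=0$ for all fields $L\supset k(Z)$. Bott periodicity gives $N_n(\mathbb G_{m,L})=N_n(L)\oplus N_{n-1}(L)$. The argument of Lemma 3.1.1 then gives an injection
$$N_n(L)\oplus N_{n-1}(L)\hookrightarrow N_n(L(t)).\tag{4}$$
Hence $N_n(L)=0$ for all $n\le0$ and all $L$.

By (M2) we may work over the perfect closure of $k(Z)$. For a smooth projective $Y$, purity identifies the terms of the coniveau spectral sequence that contribute to $N_n(Y)$ with sums of groups $N_n(k(y))$. Therefore $\operatorname{Hom}(M(Y)[n],N)=0$ for $n\le0$.

Let $\mathcal W_{\le0}$ and $\mathcal W_{\ge1}$ be the closures under extensions and retracts of the objects $M(Y)[n]$ with $n\le0$ and $n\ge1$, respectively. For $n>0$ we have
$$\operatorname{Hom}(M(Y),M(Y')[n])=\mathrm K_{-n}(Y\times Y')=0.$$
So by (M3) and [Bon10, Theorem 4.3.2 and Proposition 5.2.2], these classes define a weight structure on compact objects. In particular, $\mathcal W_{\ge1}$ is the right orthogonal of $\mathcal W_{\le0}$. We have just shown that $N\in\mathcal W_{\ge1}$. Dualizing and using (3) gives $N\in\mathcal W_{\le0}$. Thus $\mathrm{id}_N=0$, a contradiction. ∎

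**4.2.2 Proposition.** *Assume (D₀). Then (L) holds if and only if $P=0$.*

*Proof.* If $P=0$ and $R$ is as in (L), then $\mathrm G_0(R)=\mathrm{KH}_0(R)=\mathrm K_0(R)=\Lambda\cdot[R]$.

Conversely, assume (L) and $P\ne0$, and take $Z,Q,L$ as in Proposition 4.2.1. A separating transcendence basis of $L/k(Z)$ generates a purely transcendental extension $F/k$, and $L$ is finite separable over the function field of $Z_F$. So there is an étale $X_F$-scheme with a point over the generic point of $Z_F$ whose residue field is $L$. Let $R$ be the henselization at that point.

The preimage of $Z$ in $\operatorname{Spec}R$ is $\operatorname{Spec}L$, so (2) becomes
$$\mathrm K_0(R)\to\mathrm G_0(R)\to Q_0(L)\to\mathrm K_{-1}(R).\tag{5}$$
The first map is onto by (L) and passage to the colimit. The last group vanishes for every henselian local ring [Dri06, Theorem 3.7]. Hence $Q_0(L)=0$, a contradiction. ∎

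## 5 Agreement for singular schemes

### 5.1 Cycle groups and Chow groups

**5.1.1 Theorem.** *The following are equivalent.*

* *(a) $X_F$ satisfies agreement for every $F/k$.*
* *(b) $\chi_x$ is bijective for every $F/k$ and every rational point $x$ of $X_F$.*
* *(c) $X$ satisfies (L) and (D₁).*

*Proof.* Clearly (a) implies (b). Assume (c). Then $P=0$ by Proposition 4.2.2. For every $y\in X_F$, Proposition 3.2.1 gives
$$\mathrm K_0(X_F\text{ on }y)\cong\mathrm{KH}_0(X_F\text{ on }y)\cong\mathrm G_0(X_F\text{ on }y)=\Lambda.$$
This composite is $\chi_y$, so (a) follows from Proposition 2.1.2.

Assume (b). By Lemma 3.1.1 and descending induction on $n$, for all $F$ and all rational points $x$ we have
$$\mathrm K_{n-1}(X_F\text{ on }x)=\mathrm{NK}_n(X_F\text{ on }x)=0\qquad(n\le0).$$
Take $F=\bar k$. If $e<\infty$, the set $S$ of Proposition 3.2.1 contains a rational point, so $e\ge1$. This is (D₁).

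It remains to prove $P=0$. Otherwise take $Z,Q,L$ as in Proposition 4.2.1, and let $x:\operatorname{Spec}L\to Z_L$ be the tautological rational point. As $Q$ is dualizable and $Z_L$ is smooth,
$$x^!Q_{Z_L}\simeq x^*Q_{Z_L}\otimes x^!\mathbb I\simeq x^*Q_{Z_L}.$$
Sequence (2) with supports in $x$, together with (D₁), now gives an exact sequence
$$\mathrm K_0(X_L\text{ on }x)\xrightarrow{\ \chi_x\ }\Lambda\to Q_0(L)\to\mathrm K_{-1}(X_L\text{ on }x)=0.$$
Thus $Q_0(L)=0$, a contradiction. ∎

### 5.2 Chow groups alone

Rational equivalence may kill the kernels of the maps $\chi_x$, so a hypothesis on Chow groups is harder to exploit. We consider the following property.

> **(H)** For every $F/k$ and every affine $U$ étale over $X_F$, the map $\rho:\mathrm{CH}^\Delta_p(U)\to\mathrm{CH}_p(U)$ is bijective for all $p$.

We first explain how to make a point closed. Let $X$ be affine and let $\eta\in X$ have dimension $s$. Choose functions $t_1,\dots,t_s$ on $X$ that give a separating transcendence basis of $k(\eta)/k$. Let $X'$ be the generic fibre of the resulting map $X\to\mathbb A^s$. It is of finite type over $k'=k(t_1,\dots,t_s)$, and $\eta$ is a closed point of $X'$ whose residue field is separable over $k'$.

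**5.2.1 Lemma.** *Assume (H). Let $L/k'$ be finitely generated and separable, and let $U'$ be affine and étale over $X'_L$. Then $\rho$ is bijective on $\mathrm{CH}^\Delta_0(U')$.*

*Proof.* The field $L$ is finite separable over $F(t_1,\dots,t_s)$ for some purely transcendental $F/k$. So $U'$ is the generic fibre over $\mathbb A^s_F$ of an affine étale $X_F$-scheme $U$. By (1), $\mathrm{CH}^\Delta_0(U')$ is the colimit of the groups $\mathrm{CH}^\Delta_s(U[1/h])$ for $0\ne h\in F[t_1,\dots,t_s]$. The same holds for the classical groups. ∎

**5.2.2 Lemma.** *Let $y$ be a closed point of a separated scheme $Y$ of finite type over a field $L$. Suppose that $\rho$ is injective on $\mathrm{CH}^\Delta_0(Y_{L'})$ for all finitely generated purely transcendental $L'/L$. Then for $n\le0$ the maps*
$$\mathrm K_{n-1}(Y\text{ on }y)\to\mathrm K_{n-1}(Y),\qquad \mathrm{NK}_n(Y\text{ on }y)\to\mathrm{NK}_n(Y)$$
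*are zero.*

*Proof.* The map $\mathrm Z^\Delta_0(Y_{L(t)})\to\mathrm K_0(Y_{L(t)})$ factors through $\mathrm{CH}^\Delta_0(Y_{L(t)})$, so it kills $\ker\chi_{y'}$. Lemma 3.1.1 gives the case $n=0$, and then the other cases by descending induction. ∎

**5.2.3 Theorem.** *Property (H) holds if and only if $X$ satisfies (L) and (D₀).*

*Proof.* Assume (L) and (D₀), so that $P=0$, and let $U$ be as in (H). By Proposition 3.2.1, $\Phi_n(U\text{ on }y)=0$ for $n<\dim y$. Hence $\chi_y$ is bijective when $\dim y\ge1$. For a closed point $x$, the map $\chi_x$ is onto and its kernel is the image of $\Phi_0(U\text{ on }x)$. The same vanishing and the dimension filtration give an exact sequence
$$\bigoplus_{\dim y=1}\Phi_1(U\text{ on }y)\xrightarrow{\ \partial\ }\bigoplus_{\dim x=0}\Phi_0(U\text{ on }x)\to\Phi_0(U).$$
The last group is zero by Proposition 3.2.1(1), since $U$ is affine. So the groups $\ker\chi_x$ map to zero in $\mathrm{CH}^\Delta_0(U)$, and Proposition 2.1.2 gives (H).

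Now assume (H). We may take $X$ affine, and we proceed in three steps.

*Step 1: $e\ge0$.* Suppose $e<0$. Let $\eta$ be a generic point of the set $S$ of Proposition 3.2.1, and put $n=e+\dim\eta$. A proper generization $y$ of $\eta$ lies outside $S$, so $\mathrm{NK}_i(X\text{ on }y)=0$ for $i\le n+1$. It follows that $\mathrm{NK}_i(\mathcal O_{X,\eta})=0$ for $i<n$, and that
$$0\ne\mathrm{NK}_n(X\text{ on }\eta)\xrightarrow{\ \sim\ }\mathrm{NK}_n(\mathcal O_{X,\eta}).$$
This map factors through $\mathrm{NK}_n(X')$, so Lemmas 5.2.1 and 5.2.2 force $n\ge1$. After shrinking $X$ around $\eta$, we may therefore assume that $\mathcal T_i=0$ for $i\le0$.

Put $p=-e\ge1$. Since $\dim\eta>p$, we can choose $x\in S$ of dimension $p-1$. Then $\mathrm{NK}_{-1}(X\text{ on }x)\ne0$, while $\mathrm{NK}_{-1}(\mathcal O_{X,x})=0$. So the boundary map from $\mathrm{NK}_0$ of the punctured spectrum of $\mathcal O_{X,x}$ is non-zero. That group is generated by the images of the $\mathrm{NK}_0(X\text{ on }y)$ with $\dim y=p$, because points of larger dimension contribute nothing. Thus some $b\in\mathrm{NK}_0(X\text{ on }y)$ with $\dim y=p$ has non-zero boundary at $x$.

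By Lemma 3.1.1, the cycle $\beta(b)\in\mathrm Z^\Delta_p(X_{k(t)})$ satisfies $\rho\beta(b)=0$ and $\partial\beta(b)\ne0$. As $\partial^2=0$, it is non-zero in $\mathrm{CH}^\Delta_p(X_{k(t)})$. This contradicts (H).

*Step 2: $\mathcal T_0=0$.* Since $e\ge0$, we have $\mathrm{NK}_n(X)=0$ for $n<0$, and $\mathrm{NK}_0(X)$ is generated by classes supported at closed points. These vanish by Lemma 5.2.2. Proposition 3.2.1(1) now gives (D₀).

*Step 3: $P=0$.* Otherwise take $Z,Q,L$ as in Proposition 4.2.1, and form $X'$ for the generic point of $Z$. The preimage of $Z$ in $X'_L$ is finite and reduced, and it contains a tautological rational point $x$. Let $Y\subset X'_L$ be an affine neighbourhood of $x$ that contains no other point of this preimage.

We construct a generic double cover of $Y$ that splits over $x$. Let $f_1,\dots,f_r$ generate the ideal of $x$, and put
$$\mathcal U=\Big\{z^2-z=\sum_iw_if_i,\ \ 2z-1\ne0\Big\}\subset Y\times\mathbb A^1_z\times\mathbb A^r_w.$$
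Let $U$ be its fibre over $L'=L(w_1,\dots,w_r)$. Then $U$ is affine and étale over $Y_{L'}$. It has exactly two points $u_0,u_1$ over $x$, both rational. Hence (2) gives a map
$$\gamma:\mathrm G_0(U)\to P_0(U)=Q_0(L')\oplus Q_0(L').$$

The map $\gamma$ is surjective. Indeed, the next map $P_0(U)\to\mathrm{KH}_{-1}(U)$ factors through the sum of the groups $\mathrm{KH}_{-1}(U\text{ on }u_i)$. These equal $\mathrm K_{-1}(U\text{ on }u_i)$ because $e\ge0$. So they map to zero by Lemmas 5.2.1 and 5.2.2.

On the other hand, the image of $\gamma$ lies in the diagonal. Over $Y\setminus\{x\}$, the scheme $\mathcal U$ is open in an affine space bundle over $(Y\setminus\{x\})\times\mathbb A^1_z$. By homotopy invariance and localization, $\mathrm G_0(U)$ is therefore generated by pullbacks from $\mathrm G_0(Y)$ and by $[u_0]$ and $[u_1]$. Pullbacks map to the diagonal. The classes $[u_i]$ come from $\mathrm K_0(U)$, as $\rho$ maps onto $\mathrm{CH}_0(U)$, so they map to zero.

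We conclude that $Q_0(L')=0$, and then $Q_0(L)=0$ by (4). This contradiction proves $P=0$, and (L) follows from Proposition 4.2.2. ∎

**5.2.4 Corollary.** *If $\operatorname{char}k>0$, or if $X$ has isolated singularities, then (H) is equivalent to the conditions of Theorem 5.1.1.* ∎

### 5.3 Universal domains

In this subsection $\Lambda=\mathbb Q$, and $k$ is a *universal domain*, that is, an algebraically closed field of infinite transcendence degree over its prime field. Consider the following condition.

> **(L′)** For every closed point $x\in X$, the vector space $\mathrm G_0(\mathcal O^h_{X,x})$ is one-dimensional.

By the Riemann–Roch theorem for étale neighbourhoods of $x$, one may replace $\mathrm G_0$ by the total Chow group here.

**5.3.1 Lemma.** *Assume (D₀). Then (L) and (L′) are equivalent.*

*Proof.* Clearly (L) implies (L′). Assume (L′). The étale sheaf associated with $U\mapsto\mathrm G_0(U)/\mathbb Q[\mathcal O_U]$ has zero stalks at closed points, so it is zero. Suppose $P\ne0$, and let $N$ be the generic fibre of $Q$ in Proposition 4.2.1. Apply (5) to the strict henselization at the generic point of $Z$. Using (M2), we get $N_0(\Omega)=0$ for the universal domain $\Omega=\overline{k(Z)}$.

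Being compact, $N$ descends to a finitely generated subfield $L_0\subset k(Z)$. Field extensions induce injections on $N_0$. For purely transcendental extensions this is (4), for purely inseparable ones it is (M2), and for finite separable ones it follows by transfer. The general case follows by continuity. Every finitely generated extension of $L_0$ embeds in $\Omega$ over $L_0$, so $N_0$ vanishes on all extensions of $L_0$. This contradicts Proposition 4.2.1. Thus $P=0$, and (L) holds. ∎

**5.3.2 Theorem.** *Over a universal domain, $X$ satisfies agreement with rational coefficients if and only if (L′) and (D₁) hold.*

*Proof.* By Theorem 5.1.1 and Lemma 5.3.1, it suffices to deduce condition (b) of that theorem from agreement for $X$. Every $\chi_x$ is onto, since the Koszul complex on a system of parameters has positive Euler characteristic.

Let $x$ be a rational point of $X_F$ and $a\in\ker\chi_x$. Descend $X$ to a finitely generated field $k_0\subset k$, and descend $(x,a)$ to a finitely generated extension $F_0$ of $k_0$. Embed $F_0$ in $k$ over $k_0$. By agreement for $X$, the class $a$ vanishes over $k$. It then vanishes over a finitely generated $F_0$-subalgebra, and hence over a residue field of that algebra which is finite over $F_0$. Transfer shows that $a=0$. ∎

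## 6 Examples

### 6.1 Quotient singularities

We say that $X$ has *quotient singularities* if it is étale locally the quotient of a smooth scheme by a finite group.

**6.1.1 Proposition.** *Let $X$ have quotient singularities over a universal domain $k$, and let $\Lambda=\mathbb Q$.*

1. *If $\operatorname{char}k>0$, then $X$ satisfies agreement.*
2. *If $k=\mathbb C$, then $X$ satisfies agreement if and only if $\dim X_{\rm sing}\le0$, and it satisfies (H) if and only if $\dim X_{\rm sing}\le1$.*

*Proof.* Each $\mathcal O^h_{X,x}$ has a finite extension $R$ that is regular and local. Push-forward along a finite surjection is rationally surjective on $\mathrm G_0$, and $\mathrm G_0(R)=\mathbb Q$. So (L′) holds, which proves (1).

Over $\mathbb C$, the complex $\underline\Omega^j_X$ is the sheaf $\Omega^{[j]}_X$ of reflexive forms [DB81, §5]. Thus $\mathcal T_n=0$ for $n\le0$, and $\mathcal T_1=\operatorname{coker}(\Omega^1_X\to\Omega^{[1]}_X)$. Satriano and Shen prove that the support of this cokernel is all of $X_{\rm sing}$ [SS26]. Now apply Theorems 5.2.3 and 5.3.2. ∎

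In particular, the two parts of our first theorem describe different classes of varieties.

For integer coefficients we need two lemmas. The method, and the case $F=\mathbb C$ of the second, can be found in [PS21]. We include proofs because we also use larger fields.

**6.1.2 Lemma.** *Let $\Lambda=\mathbb Z$, and let $Y$ be an irreducible complex affine variety of positive dimension with a single singular point $y$. For every $F/\mathbb C$ there is an exact sequence*
$$0\to\mathrm K_1(\mathrm{D_{sg}}(Y_F))\to\mathrm K_0(Y_F\text{ on }y)\xrightarrow{\ \chi_y\ }\mathbb Z\to0,$$
*where $\mathrm{D_{sg}}$ is the dg quotient $\mathrm{D^b}(\mathrm{Coh})/\mathrm{D^{perf}}$.*

*Proof.* Put $R=\mathcal O_{Y_F,y}$. Since the complement of $y$ is regular, the three maps $\mathrm K(Y_F\text{ on }y)\to\mathrm K(F)$, $\mathrm K(Y_F)\to\mathrm G(Y_F)$ and $\mathrm K(R)\to\mathrm G(R)$ have the same cofibre, namely $\mathrm K(\mathrm{D_{sg}}(Y_F))$. It thus suffices to see that $\mathrm K_n(F)\to\mathrm G_n(R)$ is zero.

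This map is multiplication by the class of the residue field, which vanishes already in $\mathrm G_0(\mathcal O_{Y,y})$. Indeed, the normalization $B$ of a one-dimensional integral quotient of $\mathcal O_{Y,y}$ is a principal ideal domain, so there is an exact sequence $0\to B\to B\to\mathbb C\to0$. ∎

**6.1.3 Lemma.** *Let $\Lambda=\mathbb Z$, and let $Y=V/\Gamma$ with $V=\mathbb C^2$ and $1\neq\Gamma\subset\mathrm{SL}(V)$ finite. Let $T$ be the cokernel of the Cartan matrix of the corresponding Dynkin diagram. At the origin of $Y_F$ we have $\ker\chi\cong T\otimes F^\times$.*

*Proof.* Put $U=Y_F\setminus\{0\}$. Condition (D₁) holds by the proof of Proposition 6.1.1. Also $\mathrm{KH}(Y_F)=\mathrm K(F)$, because $Y$ is a cone. Therefore
$$\mathrm K_0(Y_F\text{ on }0)=\mathrm{KH}_0(Y_F\text{ on }0)=\mathrm K_1(U)/F^\times.$$
Let $\epsilon$ be multiplication by $2-[V]$ on the representation ring of $\Gamma$. Equivariant localization and homotopy invariance on $V_F$ give an exact sequence
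$$0\to\operatorname{coker}(\epsilon)\otimes F^\times\to\mathrm K_1(U)\to\ker(\epsilon)\to0.$$
By the McKay correspondence, $\epsilon$ is the affine Cartan matrix. So $\ker\epsilon\cong\mathbb Z$ and $\operatorname{coker}\epsilon=\mathbb Z\cdot1\oplus T$. Thus $\mathrm K_0(Y_F\text{ on }0)$ is an extension of $\mathbb Z$ by the torsion group $T\otimes F^\times$. Since $\chi\ne0$, the lemma follows. ∎

### 6.2 Local complete intersections

A singularity of dimension $d\ge2$ has *type ADE* if it is analytically given by $h(z_1,z_2,z_3)+z_4^2+\dots+z_{d+1}^2=0$, where $h$ defines a Du Val singularity.

A complex variety is *$m$-Du Bois* if $\Omega^j_X\to\underline\Omega^j_X$ is an isomorphism for $j\le m$. Let $X$ be a local complete intersection of dimension $d$ and codimension $r$ in a smooth variety, and let $\tilde\alpha$ be its minimal exponent. We use the following results.

* **(C1)** $X$ is $m$-Du Bois if and only if $\tilde\alpha\ge m+r$, and then $\operatorname{codim}X_{\rm sing}\ge2m+1$. If $x$ is a singular point, then $\tilde\alpha\le d+r-\frac12\dim T_xX$ (see [CDM22, §§2.3–2.4]).
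* **(C2)** If $X$ is $(m-1)$-Du Bois, the Grothendieck dual of $\Omega^m_X\to\underline\Omega^m_X$ is injective on cohomology [MP22, Theorem A].
* **(C3)** If $X$ is $m$-Du Bois and a rational homology manifold, then $\tilde\alpha>m+r$ and $\operatorname{codim}X_{\rm sing}\ge2m+2$. Indeed, the duality maps between the Du Bois complexes are then isomorphisms [PP24]. So $X$ is $m$-rational by [CDM22, Theorem 2.5], and [CDM22, Theorem 1.1 and Corollary 1.3] apply.
* **(C4)** For hypersurface singularities, $\tilde\alpha$ is additive under sums of functions in separate variables [Sai94]. It is at most the number of variables divided by the multiplicity [MP20, Theorem E].

**6.2.1 Theorem.** *Let $X$ be a local complete intersection of pure dimension $d\ge1$ over $\mathbb C$. The following are equivalent.*

* *(a) $X$ satisfies agreement with integer coefficients.*
* *(b) $X$ satisfies agreement with rational coefficients.*
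* *(c) $X$ is smooth, or $d$ is even and all singularities of $X$ have type ADE.*

*When they hold, integral agreement holds for every $X_F$ if and only if all singular points have type $E_8$.*

*Proof.* Assume (c), and let $x$ be a singular point. The map $\chi_x$ depends only on the completed local ring [TT90, Proposition 3.19], so we may replace $X$ by the standard affine hypersurface. Knörrer periodicity [Orl04, Theorem 2.1] says that adding $uv$ to an equation does not change $\mathrm{D_{sg}}$. The equivalence is a pull-back followed by a push-forward, so it preserves K-theory. Since $d$ is even, Lemmas 6.1.2 and 6.1.3 show that over $F$ the map $\chi_x$ is onto with kernel $T\otimes F^\times$.

This kernel vanishes for $F=\mathbb C$, which gives (a) by Proposition 2.1.2. It vanishes for all $F$ exactly when $T=0$, that is, in type $E_8$. This proves the last assertion. Clearly (a) implies (b).

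Assume (b), and take $\Lambda=\mathbb Q$. By Section 5.3 and Proposition 4.2.2, we have (D₁) and $P=0$. Let $x$ be a closed point.

*Step 1: $X$ is a rational homology manifold.* Since $P=0$, we have $x^!\mathbb I\simeq x^!\mathcal G_X\simeq\mathbb I$. The decomposition $\mathrm{KGL}\otimes\mathbb Q=\bigoplus_j\mathbb Q(j)[2j]$ of [CD19, §14] turns this into an isomorphism of rational motives
$$\bigoplus_j(x^!\mathbb Q_X)(j)[2j]\simeq\bigoplus_j\mathbb Q(j)[2j].$$
Betti realization commutes with sums, and with $x^!$ on compact objects [Ayo10]. Hence $\bigoplus_q\mathrm H^q_x(X(\mathbb C),\mathbb Q)$ is one-dimensional. Its degree $2d$ part counts the local branches and is non-zero. This proves the claim.

*Step 2: a lower bound for the Du Bois level.* This step adapts the comparison of K-regularity with higher Du Bois singularities in [She25]. By (D₁), the only possible cohomology of $C^0$ is the nilradical, in degree $-1$, and it has finite support. As $X$ is Cohen–Macaulay of positive dimension, $C^0=0$. So $X$ is reduced and $0$-Du Bois.

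Suppose that $x$ is singular. Let $m\ge1$ be the least integer such that no neighbourhood of $x$ is $m$-Du Bois; it exists by (C1). Shrink $X$ so that it is $(m-1)$-Du Bois. Locally, $\mathbb L^m_X$ is a complex of vector bundles in degrees $-m,\dots,0$. It is exact in negative degrees outside $X_{\rm sing}$, which has codimension at least $2m-1\ge m$. By the acyclicity lemma, $\mathbb L^m_X\simeq\Omega^m_X$, and this sheaf has depth at least $d-m$ at $x$.

In particular $C^m_x\ne0$, so $\mathrm H^q_x(C^m)\ne0$ for some $q$. By (C2) and local duality, this group injects into $\mathrm H^{q+1}_x(\Omega^m_X)$. Thus $q+1\ge d-m$. On the other hand, (D₁) and Grothendieck's vanishing theorem give $q\le m-1$. Therefore $2m\ge d$.

*Step 3: the classification.* Near $x$, embed $X$ in a smooth variety of dimension $d+r=\dim T_xX$, so that $r\ge1$. By (C1) and (C3),
$$m-1+r<\tilde\alpha\le\frac{d+r}2.$$
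Hence $2m+r\le d+1$. Together with $2m\ge d$, this forces $r=1$ and $d=2m$. By (C3), $x$ is an isolated hypersurface singularity with $\tilde\alpha>d/2$.

We finish with a standard argument. By the splitting lemma, the equation has the form $g(z_1,\dots,z_c)+z_{c+1}^2+\dots+z_{d+1}^2$ with $g$ of order at least $3$. By (C4),
$$\frac d2<\frac c3+\frac{d+1-c}2,$$
so $c\le2$. The function $h=g+z_{c+1}^2+\dots+z_3^2$ has minimal exponent greater than $d/2-(d-2)/2=1$. It therefore defines a rational singularity [CDM22, Theorem 1.1]. A rational hypersurface singularity of dimension two is Du Val, which proves (c). ∎

**6.2.2 Remark.** For both classes of complex varieties in this section, agreement forces the singularities to be isolated. We do not know whether this holds for all complex varieties.
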